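\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\rev}{\mathrm{rev}}
\newcommand{\CF}{\mathcal{CF}}
\newcommand{\DCF}{\mathcal{DCF}}
\newcommand{\cfwp}{U(\CF)}
\newcommand{\dcfwp}{U(\DCF)}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\zset}{\mathbb{Z}}
\DeclareMathOperator{\WP}{WP}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Graph products with context-free word problem}
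\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines which graph products of monoids or semigroups have context-free word problem, and which have
deterministic context-free word problem. The first classification extends the theorems of Brough, Cain, and Pfeiffer on
free products and on direct products of monoids, and the theorem of Lohrey and S\'enizergues on virtually free graph
products of groups. In contrast with the group case, the graph need not be chordal. The second classification shows
that having deterministic context-free word problem is preserved by semigroup free products, which answers a question
of Brough, Cain, and Pfeiffer, but not by monoid free products.
\end{abstract}

\maketitle

\section{Introduction}

By the Muller--Schupp theorem \cite{MS83,Dun85}, a finitely generated group has context-free word problem precisely
when it is virtually free, and in that case the word problem is deterministic context-free. Duncan and Gilman
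\cite{DG04} carried the word problem over to semigroups and monoids; for a monoid $M$ with finite generating set $A$ it
is the language
\[
  \WP(M,A)=\{\,u\#v^\rev : u,v\in A^*,\ u=_M v\,\}.
\]
No description of the monoids for which this language is context-free is known, and progress has come from studying
particular classes and constructions \cite{HHOT12,BCP19,NB20,NB21}.

Brough, Cain, and Pfeiffer proved that a direct product of two infinite monoids never has context-free word problem,
whereas taking a direct product with a finite monoid, or taking a free product, preserves this property
\cite[Sections~5--6]{BCP19}. They asked whether semigroup free products also preserve determinism
\cite[Question~6.2]{BCP19}. Nyberg-Brodda \cite{NB21} extended their free product theorems from the context-free
languages to all super-AFLs closed under reversal.

Direct and free products are the two extreme cases of the graph product, in which a graph prescribes which factors
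commute. Lohrey and S\'enizergues \cite{LS07} characterized the virtually free graph products of groups; one of their
conditions is that the graph be chordal. Buckheister and Zetzsche \cite{BZ13} characterized the graph products of monoids
over which valence automata accept only context-free languages. Their property depends only on the words that represent
the identity, and so does not determine the behaviour of $\WP(M,A)$.

This paper solves the problem for arbitrary graph products of monoids. Let $P$ be the graph product of non-trivial
monoids $M_t$ over a finite graph $\Gamma$, and let $G_t$ be the group of units of $M_t$. Call a vertex $t$ \emph{finite}
or \emph{infinite} according to the size of $M_t$. Let $D$ be the set of vertices $t$ with $G_t\neq1$ such that either
$G_t$ is infinite or there is a vertex $s\neq t$, not adjacent to $t$, with $G_s\ne1$. Consider the following conditions.
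\begin{enumerate}
\item[(C1)] The neighbours of each infinite vertex are finite and form a clique.
\item[(C2)] $\Gamma$ has no induced cycle of length $4$.
\item[(C3)] Every induced cycle of length at least $5$ has a vertex $t$ with $G_t=1$.
\item[(C4)] If $M_t$ has elements $x\neq1$ and $y$ with $xy=y$, then $t$ is adjacent to every vertex of
  $D\setminus\{t\}$.
\end{enumerate}
We prove that \emph{$P$ has context-free word problem if and only if every $M_t$ does and \textup{(C1)--(C3)} hold}
(Theorem~\ref{thm:cf}), and that \emph{$P$ has deterministic context-free word problem if and only if every $M_t$ does
and \textup{(C1)--(C4)} hold} (Theorem~\ref{thm:dcf}). The `if' part of the first statement holds for every super-AFL,
so it includes Nyberg-Brodda's theorem and removes the hypothesis on reversal.

Section~\ref{sec:examples} illustrates these results. Long induced cycles are permitted, so $P$ cannot in general be
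built up by amalgamating along cliques, as it can for groups. Instead, Section~\ref{sec:diagrams} describes equalities in
$P$ by diagrams, and Section~\ref{sec:cf} shows that these can be cut up recursively along cuts of bounded size.
Section~\ref{sec:dcf} treats determinism. Section~\ref{sec:free} specializes to semigroups and to free products, and
answers the question of Brough, Cain, and Pfeiffer. Section~\ref{sec:open} records some remaining questions.

\section{Preliminaries}

Following \cite{BCP19}, a monoid or semigroup is $U(\CC)$ if it is finitely generated and its word problem lies in the
class of languages $\CC$; for semigroups, $u$ and $v$ range over $A^+$. We write $\CF$ and $\DCF$ for the context-free
and deterministic context-free languages. A \emph{super-AFL} \cite{Gre70} is a class containing a non-empty language
and closed under rational transductions, union, concatenation, Kleene star, and nested iterated substitution. The last
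condition implies that a grammar with finitely many nonterminals generates a language in $\CC$ whenever the right-hand
sides for each nonterminal form a language in $\CC$. The context-free and the indexed languages are examples; see
\cite{NB21}.

\begin{proposition}\label{prop:known}
\leavevmode
\begin{enumerate}
\item If $\CC$ is $\DCF$ or a super-AFL, then being $U(\CC)$ is independent of the finite generating set and passes to
  finitely generated submonoids \cite[Proposition~8]{HHOT12}.
\item A direct product of two infinite monoids is not $\cfwp$ \cite[Lemma~5.3]{BCP19}.
\item A graph product of non-trivial finite groups over a cycle of length at least $5$ is not virtually free
  \cite{LS07}.
\item In a chordal graph (one with no induced cycle of length at least $4$), every minimal set of vertices separating
  two given non-adjacent vertices is a clique \cite{Dir61}.
\end{enumerate}
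\end{proposition}

Throughout, $\Gamma$ is a finite simple graph with vertex set $V$; in particular, no vertex is adjacent to itself. The
set of neighbours of $t$ is $\lk(t)$, and $\omega$ is the largest size of a clique. The \emph{graph product} $P$ of the
non-trivial monoids $M_t$ is their monoid free product, factored by the relations $ab=ba$ for $a\in M_s$, $b\in M_t$
with $s$ and $t$ adjacent. (Trivial factors can be discarded, and a product of infinitely many non-trivial factors is
not finitely generated.) For $X\subseteq V$, the submonoid $P_X$ generated by the $M_t$ with $t\in X$ is the graph
product over the subgraph induced on $X$, and is a retract of $P$.

A \emph{syllable} of \emph{type} $t$ is a non-identity element of $M_t$. A word of syllables is \emph{reduced} if
between any two syllables of the same type $t$ there is one whose type is outside $\lk(t)\cup\{t\}$. Every element of $P$
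is represented by a reduced word, which is unique up to interchanging consecutive syllables of adjacent types
\cite{Gre90,VdC01}; see \cite[Section~3]{YG21}. So the syllables of an element carry a well-defined partial order,
generated by putting $\sigma<\tau$ when $\sigma$ precedes $\tau$ and their types are not adjacent. Its reduced words are
the linear extensions of this order. Incomparable syllables have adjacent types. Maximal syllables are called
\emph{terminal}.

Let $X\subseteq V$. Splitting off the largest up-set of syllables with types in $X$ shows that each $p\in P$ is
uniquely $p'p''$, where $p''\in P_X$ and $p'$ has no terminal syllable with type in $X$. Reduced words for such $p'$ and
$p''$ concatenate to a reduced word. We use three consequences. First, if $p=p'm$ is this factorization for $X=\{t\}$,
then
\begin{equation}\label{eq:divide}
  \{\,r\in P: ra=p\,\}=p'\{\,n\in M_t: na=m\,\}\qquad(a\in M_t).
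\end{equation}
Second, taking $X=\lk(t)\cup\{t\}$ shows that $m$ does not change when $p$ is multiplied on the right by an element of
$P_{\lk(t)}$. Third, by the left--right dual, if $l$ and $lp$ lie in $P_X$, then so does $p$.

When $M_t$ is finitely generated, fix a finite generating set $A_t\subseteq M_t\setminus\{1\}$, with
$A_t=M_t\setminus\{1\}$ if $t$ is finite, and let $A$ be the disjoint union of the $A_t$. Call a monoid
\emph{stabilizer-free} if $xy=y$ implies $x=1$.

\section{Examples}\label{sec:examples}

The assertions in this section follow from Theorems~\ref{thm:cf} and~\ref{thm:dcf}.

\begin{example}
Let $\Gamma$ be a pentagon. At each vertex put either the group of order $2$ or the monoid $\{1,e\}$ with $e^2=e$. With
five groups, $P$ is a reflection group of the hyperbolic plane and is not $\cfwp$. Every other choice is $\cfwp$. It is
$\dcfwp$ exactly when the vertices carrying groups form a (possibly empty) clique.
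\end{example}

\begin{example}\label{eg:free}
Both $\zset$ and $\{1,e\}$ are $\dcfwp$. Their monoid free product is $\cfwp$, but it violates (C4) and so is not
$\dcfwp$.
\end{example}

\begin{example}
The monoid $N=\langle a,b\mid ba=b\rangle$ has normal forms $a^ib^j$ and is stabilizer-free. It is $\dcfwp$: an automaton
stores the normal form of $u$, and while reading $v^\rev$ it ignores letters $a$ as long as a $b$ remains on the stack.
Hence $\zset*N$ is $\dcfwp$. Its opposite monoid $\zset*\langle a,b\mid ab=b\rangle$ violates (C4). Thus the class of
$\dcfwp$ monoids is not closed under anti-isomorphism.
\end{example}

\section{Diagrams}\label{sec:diagrams}

In this section the $M_t$ are finitely generated. The diagrams below are a monoid version of the dual van Kampen
diagrams used for right-angled Artin groups, for example in \cite{CW04}.

Let $w=u\#v^\rev$ with $u,v\in A^*$. Two disjoint sets of positions in $w$ \emph{cross} if there are positions
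$i<j<k<l$ with $i,k$ in one set and $j,l$ in the other. A \emph{diagram} on $w$ is a partition of the positions other
than $\#$ into \emph{blocks} such that:
\begin{enumerate}
\item[(D1)] the letters of each block have a common type $t$, and together with $\#$ they spell a word of
  $\WP(M_t,A_t)$;
\item[(D2)] blocks that cross have adjacent types.
\end{enumerate}
Deleting some blocks leaves a diagram on a shorter word. A block is \emph{one-sided} if all its letters are on the same
side of $\#$.

A \emph{cut} is a place between consecutive letters of $w$ or at one of its ends. For cuts $x\le y$, the
\emph{interval} $[x,y]$ consists of the positions between them; its cuts are those $z$ with $x\le z\le y$. The
\emph{span} of a block is the least interval containing it, and its \emph{gaps} are the intervals between its
consecutive letters. A set of positions disjoint from a block fails to cross it exactly when the set lies in a single
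gap or lies wholly outside the span. If two blocks do not cross, their spans are disjoint or nested.

An interval is \emph{left}, \emph{central}, or \emph{right} according as it precedes, contains, or follows $\#$. If a
left interval spells $z$, or a right interval spells $z^\rev$, its \emph{value} is the element $z$ of $P$, labelled
`left' or `right'. A central interval spelling $z\#(z')^\rev$ has value $(z,z')\in P\times P$. Values are multiplied in
the way that corresponds to concatenation. Thus left values multiply as in $P$, right values multiply in the opposite
order, and $p\cdot(q,q')\cdot p'=(pq,p'q')$ for a left value $p$ and a right value $p'$.

Define a preorder $\preceq$ on values of the same kind. On left values and on right values it is equality. On central
values,
\[
  (p,p')\preceq(q,q')\quad\text{if}\quad rq=r'q'\implies rp=r'p'\quad\text{for all } r,r'\in P.
\]
This preorder is compatible with multiplication, and $(pm,p'm)\preceq(p,p')$ for all $m\in P$. Write $\val(J)$ for the
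value of an interval $J$. Given a diagram, write $\res(J)$ for the value of what remains of $J$ when all blocks
contained in $J$ are deleted.

\begin{lemma}\label{lem:res}
For every interval $J$ we have $\val(J)\preceq\res(J)$. If $J$ is the concatenation of intervals $J_1,\dots,J_n$, or is
the span of a block with gaps $J_1,\dots,J_n$, then $\res(J_1)\cdots\res(J_n)\preceq\res(J)$.
\end{lemma}

\begin{proof}
Among the blocks contained in $J$, choose $\beta$ with minimal span. Any other block with a letter in this span also has
a letter outside it, so it crosses $\beta$ and its letters commute with those of $\beta$. If $\beta$ is one-sided, its
letters can therefore be brought together, and by (D1) deleting them does not change the value. Otherwise they can be
brought next to $\#$, and by (D1) we have $\val(J)=(pm,p'm)$, where $(p,p')$ is the value after deleting $\beta$. Repeating
this proves the first assertion.

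For the second, delete every block contained in some $J_i$, and also the given block if there is one. Then apply the first
assertion to what remains of $J$.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $\beta$ and $\beta'$ be distinct blocks of type $t$. If every other block crossing $\beta\cup\beta'$ has type
adjacent to $t$, then merging $\beta$ and $\beta'$ gives a diagram.
\end{lemma}

\begin{proof}
Only (D1) needs checking. The two blocks do not cross, so we may suppose that the span of $\beta'$ contains no letter
of $\beta$. If $\beta'$ is one-sided, merging inserts a word equal to $1$ into one side of the equality given by $\beta$.
Otherwise the merged block spells $u_1u_2\#(v_1v_2)^\rev$, where $u_1=v_1$ and $u_2=v_2$ in $M_t$.
\end{proof}

\begin{lemma}\label{lem:diagram}
The word $w=u\#v^\rev$ has a diagram if and only if $u=_Pv$.
\end{lemma}

\begin{proof}
If there is a diagram, then $(u,v)\preceq(1,1)$ by Lemma~\ref{lem:res}, so $u=_Pv$.

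Conversely, pairing each letter with its mirror image gives a diagram on $v\#v^\rev$. If $u=_Pv$, we can transform the
left-hand $v$ into $u$ by steps of two sorts, and it suffices to carry a diagram through each step. The first sort
interchanges consecutive letters of adjacent types. This affects only whether their two blocks cross, so is harmless.

The second sort replaces a factor $z\in A_t^*$ by $z'\in A_t^*$ with $z=_{M_t}z'$. If $z$ is empty, make $z'$ a new
block. Otherwise, note that if two blocks of type $t$ contain consecutive letters of $w$, then any block crossing their
union crosses one of them. By Lemma~\ref{lem:merge} we may therefore merge all the blocks that meet $z$. Now replace $z$
by $z'$ within the resulting block; this creates no new crossings.
\end{proof}

A diagram on $w$ is \emph{minimal} if it has as few blocks as possible. Call two vertices \emph{independent} if they
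are distinct and not adjacent.

\begin{lemma}\label{lem:between}
In a minimal diagram, let $\beta$ and $\beta'$ be distinct blocks of type $t$, with the span of $\beta'$ inside that of
$\beta$. Then some block whose type is independent of $t$ has span strictly between these two spans.
\end{lemma}

\begin{proof}
We may assume that no block of type $t$ has span strictly between them. By minimality and Lemma~\ref{lem:merge}, some
other block $\gamma$, of type not adjacent to $t$, crosses $\beta\cup\beta'$. It crosses neither $\beta$ nor $\beta'$.
If $\beta$ lay in a gap of $\gamma$, then $\beta'$ would lie in the same gap, which is impossible. So $\beta$ avoids the span
of $\gamma$, and $\beta'$ lies in a gap of $\gamma$. Hence the span of $\gamma$ is strictly between the two given spans,
and its type is not $t$.
\end{proof}

For disjoint intervals $I$ and $I'$, with $I$ preceding $I'$, the \emph{bundle} $\B(I,I')$ is the set of blocks that
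begin in $I$ and end in $I'$.

\begin{lemma}\label{lem:bundle}
In a minimal diagram:
\begin{enumerate}
\item a bundle of more than $\omega$ blocks contains two blocks of independent types;
\item if \textup{(C2)} holds and $I_1,I_2,I_3,I_4$ are disjoint intervals occurring in this order, then $\B(I_1,I_3)$ or
  $\B(I_2,I_4)$ has at most $\omega$ blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
If the types in the bundle in (1) formed a clique, two of its blocks would have the same type. Their spans overlap, so
are nested. The block provided by Lemma~\ref{lem:between} then belongs to the bundle, which is a contradiction. In (2),
every block of one bundle crosses every block of the other. If both had more than $\omega$ blocks, the four types given
by (1) would induce a cycle of length $4$.
\end{proof}

\section{Context-free graph products}\label{sec:cf}

We first establish sufficiency. In Lemmas~\ref{lem:key} and~\ref{lem:external}, assume (C1)--(C3) and fix a minimal
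diagram. A block is \emph{open} at a cut if it has letters on both sides of the cut. The \emph{height} $h(z)$ is the
number of blocks open at $z$.

Let $W$ be the set of vertices $t$ that are infinite or have $G_t\ne1$. Every one-sided block has type in $W$, since in a
finite monoid all factors of a product equal to $1$ are units. By (C1), no infinite vertex lies on an induced cycle of
length at least $4$. So by (C2) and (C3), the subgraph induced on $W$ is chordal.

The next lemma is the heart of the proof. Blocks with types outside $W$ must reach across $\#$, and this is why they
need not obey any chordality condition.

\begin{lemma}\label{lem:key}
Let $e\geq0$, and let $J=[x,y]$ be a left interval with $h(z)\ge h(x)-e$ for all its cuts $z$. Then fewer than
$\kappa(e)=e+\omega^2+4\omega+2$ blocks begin before $J$ and end in $J$.
\end{lemma}

\begin{proof}
Put $m=e+\omega(\omega+2)$. List the blocks in question as $\gamma_1,\gamma_2,\dots$ in the order in which they end, and
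suppose that there are at least $m+2\omega+2$ of them. They are one-sided, so their types lie in $W$.

The blocks $\gamma_{m+1},\dots,\gamma_{m+\omega+1}$ form a bundle. By Lemma~\ref{lem:bundle}(1), two of them, $\alpha$
and $\beta$, have independent types. Both are open at $x$, so we may suppose that the span of $\alpha$ is inside that of
$\beta$. By Proposition~\ref{prop:known}(4), some (possibly empty) clique $S\subseteq W$ separates their types in the
subgraph induced on $W$. Let $C$ be the component of $W\setminus S$ containing the type of $\alpha$. The type of $\beta$
is neither in $C$ nor adjacent to a vertex of $C$.

Let $\mathcal{C}$ be the set of blocks that have type in $C$ and lie inside the span of $\beta$. It contains $\alpha$. Let
$z$ be the first cut after $x$ at which no member of $\mathcal C$ is open. Then $z$ comes after the last letter of
$\alpha$ and before the last letter of $\beta$. In particular, $\gamma_1,\dots,\gamma_{m+1}$ are open at $x$ but not at
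$z$. Call a block \emph{new} if it is open at $z$ but not at $x$. We bound the number of new blocks.

Let $\delta$ be new. Some member of $\mathcal C$ is open at the cut just before the first letter of $\delta$, and this
member ends before $z$. It therefore crosses $\delta$, so the type of $\delta$ is adjacent to a vertex of $C$. If that
type were in $C$, then $\delta$ would not cross $\beta$; as it begins inside the span of $\beta$, it would belong to
$\mathcal C$, contrary to the choice of $z$. Hence the type of $\delta$ lies in $S$ or outside $W$.

A new block with type outside $W$ is not one-sided, so it begins in $[x,z]$ and ends after $y$. The $\omega+1$ blocks
$\gamma_{m+\omega+2},\dots,\gamma_{m+2\omega+2}$ begin before $x$ and end in $[z,y]$. By Lemma~\ref{lem:bundle}(2), at
most $\omega$ new blocks have type outside $W$.

The new blocks of a given type $s\in S$ have nested spans. By Lemma~\ref{lem:between}, between any two consecutive ones
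there is a block of type independent of $s$. That block is also new, and its type is not in the clique $S$, so is
outside $W$. Hence at most $\omega+1$ new blocks have type $s$.

Altogether there are at most $\omega+\omega(\omega+1)$ new blocks. So
\[
  h(z)\le h(x)-(m+1)+\omega(\omega+2)=h(x)-e-1,
\]
which is a contradiction.
\end{proof}

A block is \emph{external} to an interval $J$ if it has letters both in $J$ and outside $J$. Call it \emph{closing} if it
ends in $J$, \emph{opening} if it begins in $J$, and \emph{passing} otherwise. Passing blocks have letters before, in, and
after $J$. Any two of them cross, so there are at most $\omega$.

\begin{lemma}\label{lem:external}
\leavevmode
\begin{enumerate}
\item If $h(z)\ge\max\{h(x),h(y)\}-e$ for all cuts $z$ of $J=[x,y]$, then at most $2\kappa(e)+e+3\omega$ blocks are
  external to $J$.
\item If $J$ is the span or a gap of a block of infinite type $t$, then at most $3\omega$ blocks are external to $J$, and
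  their types lie in $\lk(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The numbers of closing and opening blocks differ by $|h(x)-h(y)|\le e$. So it suffices to bound one of these numbers
by $\kappa(e)+\omega$. If $J$ is left, apply Lemma~\ref{lem:key}. If $J$ is right, apply it to the mirror-image diagram,
which is a minimal diagram on $v\#u^\rev$.

Suppose that $J$ is central. Applied to the two parts of $J$ on either side of $\#$, the same arguments bound by
$\kappa(e)$ the number of closing blocks that end before $\#$, and the number of opening blocks that begin after $\#$. The
remaining closing blocks and the remaining opening blocks form two bundles as in Lemma~\ref{lem:bundle}(2), so one of these
has at most $\omega$ members.

(2) Every external block crosses the given block, so has type in the clique $\lk(t)$. The closing blocks form a bundle, as
do the opening blocks. By Lemma~\ref{lem:bundle}(1), each bundle has at most $\omega$ members.
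\end{proof}

We now turn these bounds into a grammar, in the spirit of the triangulations of Muller and Schupp \cite{MS83}.

\begin{lemma}\label{lem:grammar}
Let $\CC$ be a super-AFL. If every $M_t$ is $U(\CC)$ and \textup{(C1)--(C3)} hold, then $P$ is $U(\CC)$.
\end{lemma}

\begin{proof}
Put $K=2\kappa(6\omega)+9\omega$. The nonterminals are the finitely many values whose components are products of at most
$K$ elements of finite vertex monoids. By (C1), they include all values with components in $P_{\lk(t)}$ for an infinite
vertex $t$. The start symbol is $(1,1)$, and the rules are as follows.
\begin{enumerate}
\item[(R1)] $N\to N_1N_2$, whenever $N_1N_2$ is defined and $N_1N_2\preceq N$.
\item[(R2)] $N\to z$, whenever $z$ is a word of length at most $1$ that, read as an interval of the same kind as $N$, has
  value $\preceq N$.
\item[(R3)] $N\to a_0N_1a_1\cdots N_na_n$ with $n\ge1$, whenever for some infinite vertex $t$: the $a_i$ lie in $A_t$; the
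  $N_i$ have components in $P_{\lk(t)}$; the product $N_1\cdots N_n$ is defined and is $\preceq N$; and $a_0\cdots a_n$
  lies in $\WP(M_t,A_t)$ once $\#$ is inserted. Here $\#$ goes at the end if $N$ is left, at the beginning if $N$ is
  right, and in the place of the central $N_i$ if $N$ is central.
\end{enumerate}
Since $P_{\lk(t)}$ is finite, the right-hand sides in (R3) for given $N$ and $t$ form the image of $\WP(M_t,A_t)$ under
a rational transduction. So the grammar generates a language in $\CC$.

By induction on derivations, each word derived from $N$ has the same kind as $N$ and has value $\preceq N$. For (R3), note
that the $a_i$ commute with the components of the $N_i$. So the value of the right-hand side is $N_1\cdots N_n$ if $N$ is
left or right, and is $(pm,p'm)$ with $(p,p')=N_1\cdots N_n$ if $N$ is central. In particular, every word derived from
$(1,1)$ lies in $\WP(P,A)$.

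Conversely, let $w\in\WP(P,A)$ and fix a minimal diagram on $w$. Suppose that $J=[x,y]$ has no external block of infinite
type. A \emph{break point} of $J$ is a cut of $J$ at which no block of infinite type contained in $J$ is open. By (C1), blocks
of infinite type never cross one another. So the interval between consecutive break points is either a single position or
the span of a block of infinite type; call it an \emph{atom}. Say that such an interval $J$ is \emph{good} if
\[
  h(z)\ge\max\{h(x),h(y)\}-3\omega\quad\text{for every break point } z.
\]
The whole word is good. We need three further facts.

(a) \emph{Each gap of a block of infinite type is good.} If an interval $[x',y']$ has at most $3\omega$ external blocks,
then $h(z)\geq\max\{h(x'),h(y')\}-3\omega$ at all its cuts, because a block that is open at $x'$ or $y'$ but not at $z$ is
external. By Lemma~\ref{lem:external}(2), this applies to the gaps in question, and also to all atoms.

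(b) \emph{If $J$ is good, then $\res(J)$ is a nonterminal.} By the estimate for atoms, every cut of $J$ has height at
least $\max\{h(x),h(y)\}-6\omega$. By Lemma~\ref{lem:external}(1), $J$ has at most $K$ external blocks, all of finite type.
Suppose that a letter of one external block lies in $J$ between two letters in $J$ of another. Since the first block also has
a letter outside $J$, the two cross, and their letters commute. Hence, on each side of $\#$, we can sort the letters of
external blocks into one run per block, in order of first occurrence, without changing the value.

(c) \emph{If $J$ is good and has an interior break point, then it is the concatenation of two shorter good intervals.}
Choose an interior break point $z$ of least height. The break points of $[x,z]$ are those of $J$ that lie in it. All of
them have height at least $h(x)-3\omega$, and all except possibly $x$ have height at least $h(z)$. If $x_1$ is the first
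break point after $x$, then $h(x)\ge h(x_1)-3\omega\ge h(z)-3\omega$. So $[x,z]$ is good, and symmetrically so is $[z,y]$.

We now show by induction on length that $\res(J)$ derives the word spelled by $J$, for every good $J$. If $J$ has length at
most $1$, use (R2) and Lemma~\ref{lem:res}. If $J$ has an interior break point, use (c), (R1), and Lemma~\ref{lem:res}.
Otherwise $J$ is the span of a block of infinite type $t$. Its gaps $J_i$ are good by (a), and the values $\res(J_i)$ have
components in $P_{\lk(t)}$ by Lemma~\ref{lem:external}(2). By (D1) and Lemma~\ref{lem:res}, (R3) applies with
$N_i=\res(J_i)$. This completes the induction. Taking $J$ to be the whole word shows that $(1,1)$ derives $w$.
\end{proof}

\begin{theorem}\label{thm:cf}
The graph product $P$ is $\cfwp$ if and only if every $M_t$ is $\cfwp$ and \textup{(C1)--(C3)} hold. The `if' part remains
true with any super-AFL in place of $\CF$.
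\end{theorem}

\begin{proof}
Sufficiency is Lemma~\ref{lem:grammar}. Suppose that $P$ is $\cfwp$. Each $P_X$ is a retract of $P$, so is finitely
generated and hence $\cfwp$. This applies in particular to the $M_t$.

A free product of two non-trivial monoids is infinite. So if (C1) or (C2) failed, some $P_X$ with $|X|\leq4$ would be a
direct product of two infinite monoids, contrary to Proposition~\ref{prop:known}(2).

Suppose that (C3) fails for some induced cycle. Its vertices are finite by (C1). By uniqueness of reduced words, the graph
product of their groups of units embeds in $P$. This finitely generated group is $\cfwp$, so is virtually free, contrary to
Proposition~\ref{prop:known}(3).
\end{proof}

\section{Deterministic context-free graph products}\label{sec:dcf}

For necessity we use a standard device. If $L$ is deterministic context-free and $\$$ is a new symbol, then
\[
  L^\$=\{\,z\$z' : z\in L,\ zz'\in L\,\}
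\]
is context-free: simulate a deterministic automaton for $L$, and allow $\$$ to be read once, from an accepting state.

The first lemma is not new. That the bicyclic monoid is not $\dcfwp$ was conjectured in \cite{BCP19}, and follows from
the result in \cite{NB20} that finitely presented special $\dcfwp$ monoids are right cancellative. We believe that the
bicyclic case is originally due to Kambites.

\begin{lemma}\label{lem:bicyclic}
In a $\dcfwp$ monoid, $bc=1$ implies $cb=1$. Hence every factor of a unit is a unit.
\end{lemma}

\begin{proof}
Otherwise $b$ and $c$ generate a bicyclic monoid \cite[Lemma~1.31]{CP61}. If $L$ is its word problem, then
\[
  L^\$\cap c^*\#c^*\$b^*c^*=\{\,c^n\#c^n\$b^mc^m : m\le n\,\}.
\]
Apply the pumping lemma to such a word with $m=n$ large. Pumping affects either the first two runs or the last two. Pumping
down in the first case, or up in the second, gives $m>n$, which is a contradiction.
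\end{proof}

\begin{lemma}\label{lem:C4}
If $P$ is $\dcfwp$, then \textup{(C4)} holds.
\end{lemma}

\begin{proof}
Suppose that $xy=y$ in $M_t$ with $x\ne1$, and that $s\in D$ is independent of $t$. Note that $y\neq1$. We first find a
unit $a\in P$ such that
\begin{equation}\label{eq:a}
  xa^fy\neq a^ey\qquad\text{for all } e,f\ge0 \text{ that are not both } 0.
\end{equation}

Suppose that $G_s$ is infinite. It is finitely generated by Lemma~\ref{lem:bicyclic}, so is virtually free and has an element
$a$ of infinite order. If $xa^fy=a^ey$, then retracting onto $M_s$ gives $e=f$. But for $f>0$ the two sides are reduced words
of lengths $3$ and $2$.

Otherwise there is a vertex $s'$ independent of $s$ with $G_{s'}\ne1$. Put $a=gg'$, with $1\ne g\in G_{s'}$ and
$1\ne g'\in G_s$. If $xa^fy=a^ey$, then counting syllables of type $s$ gives $e=f$. Let $f>0$. If $s'\ne t$, the two sides are
reduced words of different lengths. If $s'=t$, comparing reduced words gives $xg=g$, contrary to $x\ne1$. This proves
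\eqref{eq:a}.

Let $L$ be the word problem of $P$ over an alphabet that includes distinct letters $a,\bar a,x,y$ representing
$a,a^{-1},x,y$. The language $L^\$\cap a^*y\#ya^*\$\bar a^*xa^*$ is context-free. It consists of the words
\[
  a^ny\#ya^{n'}\$\bar a^mxa^p\quad\text{with}\quad a^ny=a^{n'}y=a^pxa^{n'-m}y\ \text{ in } P.
\]
By \eqref{eq:a} with $f=0$, the first equality forces $n=n'$. The word with all four exponents equal to $N$ belongs to the
language. Apply the pumping lemma to it, with $N$ large. The pumped factors lie within the four runs and affect at most two
consecutive runs.

If one of the first two runs is affected, then both are, by the same amount $d>0$. Pumping up gives $a^{N+d}y=a^Nxa^dy$.
Otherwise, pumping down gives $m=N-f$ and $p=N-e$ with $e,f$ not both $0$, so that $a^Ny=a^{N-e}xa^fy$. Both conclusions
contradict \eqref{eq:a}.
\end{proof}

We turn to sufficiency. Since $\DCF$ is closed under inverse gsm-mappings and right quotients by regular languages
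\cite{HU79}, we may give the input an end marker and pass it through a deterministic finite transducer.

As in the proof of \cite[Theorem~6.1]{BCP19}, we run several automata on one stack. A \emph{register} for a $\dcfwp$
monoid $M$ is a copy of a deterministic pushdown automaton for its word problem, running above a marker on the stack. It
can be suspended by pushing its state, resumed when it is again on top, or discarded by popping to the marker. After reading
$u$ it \emph{holds} the set $\{u\}\subseteq M$. After reading $u\#v^\rev$ it holds $\{\,m\in M: mv=u\,\}$.

Thus the set $Y$ in a register can first be multiplied on the right by generators, and then \emph{divided} by generators,
where $Y/a=\{\,m: ma\in Y\,\}$. By the usual constructions for eliminating loops and building predicting machines
\cite[Chapter~10]{HU79}, we may assume that a register processes each letter in finitely many steps, and that it can tell
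which of finitely many prescribed elements lie in $Y$. For a group, we implement division as multiplication by the inverse,
so that the two operations can be mixed.

\begin{lemma}\label{lem:Dempty}
If every $M_t$ is $\dcfwp$, \textup{(C1)} and \textup{(C2)} hold, and $D$ is empty, then $P$ is $\dcfwp$.
\end{lemma}

\begin{proof}
Here every $G_t$ is finite, and the vertices with $G_t\neq1$ form a clique. Assume that $A_t$ contains $G_t\setminus\{1\}$.

\emph{Reducing the input.} We describe a finite transducer that converts $u$ into a reduced word. Each syllable of infinite
type $t$ is output as a word over $A_t$ between delimiters.

Consider the syllables of the prefix read so far. Each new letter either creates a terminal syllable or multiplies one,
possibly deleting it. Call a syllable \emph{buried} if it lies strictly below a non-unit syllable. By
Lemma~\ref{lem:bicyclic}, a non-unit syllable remains a non-unit. So a buried syllable stays buried and is never altered.

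The unburied syllables form an up-set. The non-units among them are pairwise incomparable. Hence there are at most $\omega$
of them, and at most one, say $\nu$, has infinite type. The unburied units have distinct types, since between two unit
syllables of the same type lies a syllable of an independent type, which must be a non-unit. The transducer can therefore
store and update the unburied syllables and their order, omitting only the value of $\nu$.

It outputs syllables as they become buried, in an order compatible with $<$, and outputs the rest at the end. The exception is
$\nu$, which it outputs letter by letter. It starts when $\nu$ first becomes a non-unit, immediately after outputting the
syllables that this buries. It stops when $\nu$ is buried or the input ends; at that time $\nu$ is minimal among the
syllables not yet completely output.

Nothing else is buried in the meantime. Indeed, suppose that a new non-unit syllable $\mu$, not above $\nu$, buries
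something. Then $\mu$ covers a previously unburied syllable $\sigma$, and their types are independent. Both $\sigma$ and $\mu$
are incomparable with $\nu$, so both types are adjacent to the type of $\nu$. This contradicts (C1).

The left--right dual transducer converts $v^\rev$ into the reverse of a reduced word for $v$. So it remains to decide, on input
$r\#(r')^\rev$, whether reduced words $r$ and $r'$ are equal in $P$.

\emph{Comparing reduced words.} Push $r$, using a register for each syllable of infinite type. The automaton then maintains
two reduced words $r_1b$ and $r_1'b'$. Here $r_1$ is on the stack, $r_1'$ is the unread input (reversed), and the
\emph{buffers} $b,b'$ are words of syllables of finite type kept in the state. Initially the buffers are empty. The automaton
repeatedly performs the first applicable step below.
\begin{enumerate}
\item If $b$ and $b'$ have terminal syllables of the same type, delete both if they are equal, and reject if not.
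\item If $r_1$ and $r_1'$ both end in syllables of infinite type, check that these have the same type, that this type is
  adjacent to all types in the buffers, and (using the register) that they are equal. Delete both if so, and reject if not.
\item If $r_1$ or $r_1'$ ends in a syllable of finite type, move that syllable to the front of its buffer. If both do, choose a
  side whose buffer is shortest. Reject if the chosen buffer already had more than $\omega$ syllables.
\item Accept if all four words are empty, and reject otherwise.
\end{enumerate}
Deleting equal terminal syllables from two reduced words does not affect whether they are equal in $P$. So acceptance implies
$r=_Pr'$.

Conversely, suppose that the two words are equal in $P$, and identify their syllables. Step~(1) does not reject, because
there is at most one terminal syllable of each type. When (1) does not apply, the up-sets $b$ and $b'$ are disjoint, since
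otherwise they would share a terminal syllable. In step~(2), both syllables are the last syllable of infinite type. Anything
above it lies in $b\cap b'$, so it is terminal, and the checks succeed.

For step~(3), note that members of disjoint up-sets are incomparable, so have adjacent types. Also, a reduced word with more
than $\omega$ syllables contains two independent types. If both sides are available, (C2) therefore shows that the shorter
buffer has at most $\omega$ syllables. Suppose that only one side is available, say $r_1'$. If $r_1$ is empty, then $b$ contains
every syllable and $b'$ is empty. If $r_1$ ends in a syllable $\nu$ of infinite type $t$, then $b\cup\{\nu\}$ is an up-set
disjoint from $b'$. So the types in $b'$ lie in the clique $\lk(t)$, and $|b'|\le\omega$.

Finally, in step~(4) one of $r_1,r_1'$ is empty, say $r_1$. Then $b'$ is empty and all syllables have finite type. As (3) does
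not apply, $r_1'$ is empty, and hence so is $b$. Thus the automaton accepts.
\end{proof}

Now suppose that $D$ is non-empty. Partition $V$ into three sets. Let $Q$ consist of the finite vertices outside $D$. Let
$E=D$ if $|D|=1$, and otherwise let $E$ consist of the finite vertices in $D$. Let $T$ consist of the remaining vertices,
all of which are infinite. Note that if $D=\{d\}$, then $G_d$ is infinite.

\begin{lemma}\label{lem:structure}
Suppose that \textup{(C1)--(C4)} hold and $D$ is non-empty. Then:
\begin{enumerate}
\item $Q$ is a clique, and each of its vertices is adjacent to every vertex of $D$;
\item $M_t$ is stabilizer-free for $t\in T$, and $G_t=1$ for $t\in T\setminus D$;
\item if $|D|\geq2$, then $P_E$ is a finitely generated virtually free group.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\notin D$. If $G_s\ne1$, then $s$ is adjacent to all of $D$ by the definition of $D$. If $M_s$ is not
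stabilizer-free, the same is true by (C4). One of these cases applies to each $s\in Q$, since a finite monoid that is not a
group has an idempotent other than $1$. Now $D$ contains an infinite vertex or two independent vertices. So by (C1) and
(C2), the vertices adjacent to all of $D$ are finite and form a clique. This proves (1), and (2) for $t\notin D$.

Let $|D|\ge2$, and suppose that $M_t$ is not stabilizer-free for some $t\in D$. By (C4), $t$ is adjacent to the rest of $D$,
so $G_t$ must be infinite. By (C1), any other $s\in D$ is finite and adjacent to all of $D\setminus\{s\}$. This contradicts
$s\in D$. So (2) holds, and the monoids at the vertices of $E$ are finite groups. The group $P_E$ is $\cfwp$ by
Theorem~\ref{thm:cf}, so is virtually free.
\end{proof}

\begin{lemma}\label{lem:Dnonempty}
If every $M_t$ is $\dcfwp$, \textup{(C1)--(C4)} hold, and $D$ is non-empty, then $P$ is $\dcfwp$.
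\end{lemma}

\begin{proof}
The monoid $B=P_E$ is $\dcfwp$ and commutes with the finite monoid $P_Q=\prod_{q\in Q}M_q$. For $t\in T$, put
$H_t=P_{E\cap\lk(t)}$ and $Q_t=Q\setminus\lk(t)$. Then $H_t$ is a finite group, which is trivial if $|D|=1$. Also $Q_t$ is
empty if $t\in D$.

\emph{Products.} Consider an element $p=p_kzx$, where $z\in B$, $x=(x_q)\in P_Q$, $p_0=1$, and
\[
  p_k=g_0f_1y_1\,g_1f_2y_2\cdots g_{k-1}f_ky_k .
\]
Here $g_i\in B$, each $y_i$ is a syllable of some type $t_i\in T$, and $f_i\in P_{Q_{t_i}}$. We require that
\begin{equation}\label{eq:separate}
  g_if_{i+1}\notin P_{\lk(t_i)}\quad\text{whenever } t_i=t_{i+1}.
\end{equation}
We claim that:
\begin{enumerate}
\item[(a)] $p_k$ has no terminal syllable with type in $Q$; and if $k\ge1$, then $y_k$ is a terminal syllable of $p_k$, and
  $p\ne1$;
\item[(b)] $p$ has a terminal syllable of type $t\in T$ if and only if
\begin{equation}\label{eq:access}
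  k\ge1,\qquad t=t_k,\qquad z\in H_t,\qquad x_q=1\ \text{ for all } q\in Q_t .
\end{equation}
\end{enumerate}

This is clear for $k=0$. Let $k\geq1$. By \eqref{eq:separate} and (b) for $k-1$, the element $p_{k-1}g_{k-1}f_k$ has no terminal
syllable of type $t_k$. So $y_k$ is terminal in $p_k$, which excludes terminal syllables with types in $Q_{t_k}$. For any other
$q\in Q$ we have $g_{k-1}f_ky_k\in P_{\lk(q)}$, so $p_k$, like $p_{k-1}$, has no terminal syllable of type $q$.

Now factor $p_k=p'l$ with respect to $E\cup Q$. Since $y_k$ is terminal, $l\in P_{\lk(t_k)}$. Reduced words for $p'$ and $lzx$
concatenate to one for $p$, so $p\neq1$. No two vertices of $T$ are adjacent, so $y_k$ is the only syllable with type in $T$ that
can be terminal in $p$. It is terminal exactly when $lzx\in P_{\lk(t_k)}$, that is, when $zx\in P_{\lk(t_k)}$. This proves the
claim.

\emph{Configurations.} A configuration of the automaton represents a product of sets
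\[
  \K=g_0f_1Y_1\cdots g_{k-1}f_kY_k\,Z\prod_{q\in Q}X_q ,
\]
satisfying \eqref{eq:separate}, where $Y_i\subseteq M_{t_i}\setminus\{1\}$, $Z\subseteq B$, and $X_q\subseteq M_q$. The $X_q$ and
$t_k$ are kept in the state. The other data are kept on the stack in the order shown, with the $g_i$, the $Y_i$, and $Z$ in
registers. The set $Z$ is a singleton if $|D|\ge2$, and all the sets are singletons before $\#$ is read.

We arrange that $\K=\{u\}$ after reading $u$, and that $\K=\{\,p\in P: pv=u\,\}$ after reading $u\#v^\rev$. Initially $k=0$ and all
the sets are $\{1\}$. A letter $a$ must replace $\K$ by $\K a$ before $\#$, and by $\K/a$ after $\#$. By \emph{applying} $a$ to a
set we mean multiplying or dividing by $a$ accordingly.

If $a$ has type $q\in Q$, apply it to $X_q$. This is correct by (a) and \eqref{eq:divide}. If $a$ has type in $E$, apply it to
$Z$. This is clearly correct when $B$ is a group. When $E=\{d\}$, it is correct by \eqref{eq:divide}, because $d$ is not adjacent
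to $t_k$, so that $p_kx$ has no terminal syllable of type $d$.

Let $a$ have type $t\in T$. Suppose first that $\#$ has been read and $t\notin D$. By Lemmas~\ref{lem:bicyclic}
and~\ref{lem:structure}, $a$ has no left inverse. So by \eqref{eq:divide} and (b), only elements satisfying \eqref{eq:access}
contribute to $\K/a$. The automaton rejects unless $k\geq1$ and $t=t_k$. It then replaces $Z$ by $Z\cap H_t$, and $X_q$ by
$X_q\cap\{1\}$ for $q\in Q_t$, rejecting if any of these is empty. Note that $Z\cap H_t$ has at most one element, so it can be put
in a fresh register.

In all cases, $Z$ is now a singleton $\{z\}$, and so is $X_q=\{x_q\}$ for each $q\in Q_t$. The automaton can therefore test
\eqref{eq:access}.
\begin{itemize}
\item Suppose that \eqref{eq:access} fails. The automaton puts $t_{k+1}=t$, $g_k=z$, and $f_{k+1}=\prod_{q\in Q_t}x_q$, and obtains
  $Y_{k+1}$ by applying $a$ to $\{1\}$. It resets $Z$ and the $X_q$ with $q\in Q_t$ to $\{1\}$. Then $1\notin Y_{k+1}$, and
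  \eqref{eq:separate} is preserved.
\item Suppose that \eqref{eq:access} holds. The automaton remembers $z\in H_t$ in its state, discards the register for $Z$, and
  applies $a$ to $Y_k$. If now $1\notin Y_k$, it creates a new register holding $Z=\{z\}$. If $1\in Y_k$, then $Y_k=\{1\}$, because
  $Y_k$ has the form $\{\,m: my=y'\,\}$ and $M_t$ is stabilizer-free. The automaton then discards $Y_k$, moves the components of $f_k$
  into the $X_q$ with $q\in Q_t$, resumes the register for $g_{k-1}$ to obtain $Z=\{g_{k-1}z\}$, and decreases $k$.
\end{itemize}
In both cases the new configuration represents the required set, by (b) and \eqref{eq:divide}. When $|D|=1$, the first case
arises only before $\#$. So the registers for the $g_i$ have then never been divided, and all the operations used are available.

At the end of the input, the automaton accepts if $1\in\K$. By (a), this happens exactly when $k=0$ and $1$ lies in $Z$ and in every
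$X_q$. It is also equivalent to $u=_Pv$.
\end{proof}

\begin{theorem}\label{thm:dcf}
The graph product $P$ is $\dcfwp$ if and only if every $M_t$ is $\dcfwp$ and \textup{(C1)--(C4)} hold.
\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{prop:known}(1), Theorem~\ref{thm:cf}, and Lemma~\ref{lem:C4}. Sufficiency is given by
Lemmas~\ref{lem:Dempty} and~\ref{lem:Dnonempty}.
\end{proof}

\section{Semigroups and free products}\label{sec:free}

The graph product of semigroups $S_t$ is their semigroup free product, factored by the same commutation relations. A vertex
is now called finite or infinite according to the size of $S_t$.

\begin{theorem}\label{thm:semigroups}
Let $\CC$ be $\CF$ or $\DCF$. A graph product of semigroups $S_t$ is $U(\CC)$ if and only if every $S_t$ is $U(\CC)$ and
\textup{(C1)} and \textup{(C2)} hold. In particular, the class of $\dcfwp$ semigroups is closed under semigroup free products.
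\end{theorem}

\begin{proof}
Let $S^1$ denote a semigroup $S$ with a new identity adjoined, whether or not it already has one. Then
$\WP(S^1,A)=\WP(S,A)\cup\{\#\}$, so $S$ is $U(\CC)$ if and only if $S^1$ is. If $S$ is the graph product of the $S_t$, then
comparing presentations shows that $S^1$ is the graph product of the monoids $S_t^1$. These have trivial groups of units, so
(C3) and (C4) hold automatically. Apply Theorems~\ref{thm:cf} and~\ref{thm:dcf}.
\end{proof}

This answers \cite[Question~6.2]{BCP19}. Example~\ref{eg:free} shows that the corresponding statement for monoids is false,
and we can say exactly when it fails.

\begin{theorem}
The monoid free product of two non-trivial $\dcfwp$ monoids is $\dcfwp$ if and only if the following holds: whenever one factor
is not stabilizer-free, the other has a finite group of units, and at least one of the two groups of units is trivial.
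\end{theorem}

\begin{proof}
For two independent vertices, (C1)--(C3) are vacuous. A vertex lies outside $D$ exactly when its group of units is finite and at
least one of the two groups is trivial. So the stated condition is (C4).
\end{proof}

\section{Further open problems}\label{sec:open}

For super-AFLs other than $\CF$, we have proved only sufficiency.

\begin{question}
For which super-AFLs are (C1)--(C3) necessary for a graph product to have word problem in the class?
\end{question}

Condition (C4) is the only one that involves more than the graph, the sizes of the vertex monoids, and the sizes of their groups
of units.

\begin{question}
Given a deterministic pushdown automaton for the word problem of a monoid, can one decide whether the monoid is stabilizer-free?
\end{question}

\end{document}
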